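# Horn's problem in U(p,q) and PU(n,1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which tuples of elliptic conjugacy classes of U(p,q) contain elements with product 1, for every signature and any number of classes. The answer is an explicit recursion on the rank. The problem for generic non-elliptic classes reduces to the elliptic one. For PU(n,1) we give the answer in closed form, by inequalities from quantum Schubert calculus. For three elliptic classes with isolated fixed points, the solution set is a union of 3n−1 explicit convex polytopes. This was previously known for n ≤ 2.

## 1. Introduction and results

Fix k ≥ 3. A tuple (C₁,…,C_k) of conjugacy classes of a group is *solvable* if A₁⋯A_k = 1 for some A_j ∈ C_j. The multiplicative Horn problem, or Deligne–Simpson problem, asks which tuples are solvable.

**Previous work.** Agnihotri–Woodward [AW] and Belkale [B1] solved the problem for U(n). Crawley-Boevey [CB] solved it for closures of classes in GL_n(ℂ). For indefinite unitary groups the following was known.

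- The case of PU(1,1) is well understood; see [Mo].
- In PU(2,1), every loxodromic triple is solvable, by Falbel–Wentworth [FW].
- Building on Paupert [P], Marc-Zwecker [MZ] showed that the solvable elliptic triples of PU(2,1) form five explicit polytopes. For PU(n,1), that paper shows that they form a finite union of polytopes, which it does not determine.
- For rigid local systems the signature can be computed by middle convolution [DS].
- Tholozan–Toulisse [TT] construct solutions in SU(p,q) for special open sets of classes. Wu [W] shows that generic elliptic classes solvable in GL_m(ℂ) are solvable in U(p,q) for *some* signature.

To my knowledge, no general criterion was known for any indefinite signature with p+q ≥ 4. Theorems A, B and C below are new.

### 1.1. Elliptic classes in U(p,q)

Put m = p+q and e(x) = exp(2πix). An elliptic class is determined by m *signed angles*. These are the numbers α ∈ [0,1) for which e(α) is an eigenvalue, each marked with the sign of the Hermitian form on its vector in an orthogonal eigenbasis.

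A *type* τ = (τ_a) assigns to each *level* a ∈ ℤ:

- a rank r_a ≥ 0, not all zero;
- a degree d_a ∈ ℤ, equal to 0 if r_a = 0;
- sets of *labels* I_{ja} ⊂ {1,…,m} of size r_a, for 1 ≤ j ≤ k.

For fixed j, the sets I_{ja} must be disjoint. A type is *connected* if its nonzero levels form an interval. A *splitting* τ = τ′+τ″ is an ordered pair of types whose degrees add up to those of τ and whose label sets partition those of τ. Define

$$\langle\tau_a,\tau'_b\rangle=r_ar'_b+r_ad'_b-r'_bd_a-\sum_j\#\{(i,i')\in I_{ja}\times I'_{jb}: i>i'\},$$

$$\chi(\tau,\tau')=\sum_a\big(\langle\tau_a,\tau'_a\rangle+\langle\tau'_{a-1},\tau_a\rangle\big).$$

Let 𝒜 be the set of weights w = (w_{ji}) with 0 < w_{j1} < ⋯ < w_{jm} < 1. Call w *generic* if its entries are algebraically independent over ℚ. For s ≥ 1 put

$$\mu_s(\tau)=\frac{\sum_a s^{-2a}\Big(d_a+(s-1)a\,r_a+\sum_{i\in I_{1a}}w_{1i}+s^{-1}\sum_{j\ge2}\sum_{i\in I_{ja}}w_{ji}\Big)}{\sum_a s^{-2a}r_a}.$$

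Let ε_u(τ′,τ″) be +1 if μ_s(τ′)−μ_s(τ″) changes from negative to positive at s = u. Let it be −1 for the opposite change, and 0 otherwise.

Let N_∞(τ) = 1 if τ is connected, all its nonzero ranks are 1, and ⟨τ_{a−1},τ_a⟩ < 0 for consecutive nonzero levels. Otherwise let N_∞(τ) = 0.

For generic w define, by induction on the total rank,

$$\boxed{N(\tau,s)=N_\infty(\tau)+\sum_{\substack{\tau=\tau'+\tau''\\ \chi(\tau',\tau'')=0}}\ \sum_{u>s}\varepsilon_u(\tau',\tau'')\,N(\tau',u)\,N(\tau'',u).}\tag{1}$$

A *Hodge type* for a tuple of elliptic classes is a type of total rank m, together with a numbering α_{j1} ≤ ⋯ ≤ α_{jm} of the signed angles of each C_j, such that:

- α_{ji} has sign (−1)^a when i ∈ I_{ja};
- equal angles are numbered in nondecreasing order of level;
- Σd_a + Σα_{ji} = 0.

The hyperplanes μ₁(τ′) = μ₁(τ″), for splittings of τ, cut 𝒜 into finitely many chambers. For each Hodge type, compute N using any one generic w in a chamber whose closure contains α.

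**Theorem A.**

1. The sum (1) has finitely many nonzero terms, with computable bounds on u and on the degrees of τ′. Moreover N(τ,1) ≥ 0.
2. A tuple of elliptic classes of U(p,q) is solvable if and only if it is an orthogonal direct sum of one or more tuples, each having a Hodge type τ with N(τ,1) > 0. Only connected types with levels in [0,m] and |d_a| ≤ km² need to be tested.
3. The solvable angles form a finite union of rational convex polytopes, some of whose inequalities may be strict. As a function of w, the number N(τ,1) changes only across hyperplanes μ₁(τ′) = μ₁(τ″) with χ(τ′,τ″) = 0.

There is no regularity assumption on the classes. For PU(p,q), choose lifts and multiply one of them by each of the m scalars that make the product of the determinants 1.

For example, take k = 3 and a single level of rank 2 and degree −2. With g_j = w_{j2}−w_{j1}, formula (1) gives

$$N(\tau,1)=\mathbf 1_{g_1<g_2+g_3}-\mathbf 1_{g_2>g_1+g_3}-\mathbf 1_{g_3>g_1+g_2}-\mathbf 1_{g_1+g_2+g_3>2}.$$

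This is the indicator function of the classical tetrahedron for SU(2).

### 1.2. Non-elliptic classes

A semisimple class of U(p,q) is determined by the signed angles of its eigenvalues of modulus one and by its *hyperbolic pairs* of eigenvalues ρ^{±1}e(θ), ρ > 1.

**Theorem B.** Let C₁,…,C_k be semisimple classes of U(p,q) whose determinants have product 1, with h hyperbolic pairs in total. Assume that:

- two eigenvalues of one class have the same argument only if they form a hyperbolic pair;
- for 0 < r < m, no choice of r eigenvalues from each class has positive real product.

For small δ > 0, form 2^h elliptic tuples by replacing each pair with a positive angle θ±δ and a negative angle θ∓δ. The original tuple is solvable if and only if one of these is. In particular, solvability does not depend on the moduli ρ.

Subject to the determinant condition, the two assumptions hold for almost all tuples having at least one eigenvalue of modulus one. If p ≠ q, every tuple has such an eigenvalue.

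### 1.3. Closed form for PU(n,1)

A *datum* T = (d;w) of rank m consists of an integer d and weights 0 ≤ w_{j1} ≤ ⋯ ≤ w_{jm} < 1 for 1 ≤ j ≤ k. Put |T| = d+Σw_{ji}, and extend the first row by w_{1,i+m} = w_{1i}+1.

For I = {i₁<⋯<i_r}, let σ_I be the Schubert class of Gr(r,m) with partition (i_r−r,…,i₁−1). For μ ∈ ℝ, let H_μ(T) be the maximum of 0, |T|−mμ, and the numbers

$$\sum_{i\in I_1}w_{1,i+d}+\sum_{j\ge2}\sum_{i\in I_j}w_{ji}-c-r\mu .$$

Here 0 < r < m, and (I₁,…,I_k,c) ranges over all cases where q^c[pt] occurs in the small quantum product σ_{I₁}∗⋯∗σ_{I_k}. Write

$$T\le\mu\ \text{ if } H_\mu(T)\le0,\qquad \mu\le T\ \text{ if } H_\mu(T)\le|T|-m\mu .$$

Each condition is a finite list of linear inequalities.

Now let n ≥ 2. Suppose each class C_j ⊂ PU(n,1) is of one of two kinds.

- *Elliptic with an isolated fixed point.* It has a lift with negative angle 0 and positive angles 0 < α_{j1} ≤ ⋯ ≤ α_{jn} < 1.
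- *Loxodromic.* It has a lift with hyperbolic pair ρ_j^{±1} and n−1 positive angles α_{ji} ∈ [0,1).

Let ℓ be the number of loxodromic classes. For d ∈ ℤ put μ_d = (d+Σα_{ji})/(n+1), and define two data of rank n−1:

- K_d = (d+2−ℓ; α with the largest angle of each elliptic class deleted);
- Q_d = (d+k−2; α with the smallest angle of each elliptic class deleted).

Let P_d be the convex polytope defined by

$$K_d\le\mu_d\le Q_d .\tag{2}$$

When (k,ℓ) = (3,0), we add one condition to the definition of P_d. Put a = Σ_jα_{j1}−1, b = Σ_jα_{jn}−2, and R_d = (d+3; α with both extreme angles of each class deleted). The condition is

$$a+H_{\mu_d}(R_d)\le\min(\mu_d,2\mu_d)\quad(n\ge3),\qquad a\le\mu_d\le b\quad(n=2).\tag{3}$$

If ℓ = 0, put V_d = (d;α) and define two more polytopes:

$$P^+:\ V_d\le\mu_d\le Q_d\ \text{ for } d=-n,\qquad P^-:\ K_d\le\mu_d\le V_d\ \text{ for } d=-(k-1)n .$$

If ℓ > 0, put P^± = ∅.

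**Theorem C.** The tuple is solvable in PU(n,1) if and only if

$$\alpha\in P^+\cup P^-\cup\bigcup_dP_d .$$

On P_d one has |μ_d| ≤ (k−2)/2, so the union is finite. For three elliptic classes, exactly 3n−1 of these polytopes are nonempty: P^+, P^−, and the P_d with 2−3n ≤ d ≤ −2.

We do not claim that these inequalities are irredundant, and we do not treat non-semisimple classes.

**Methods.** We use nonabelian Hodge theory and wall-crossing for chains. The latter was developed in [GHS, BGGH], and applied to motives of parabolic chains in [Do]. Slopes with weighted degrees appear in [AG]. The point of Theorem A is that the number of components obeys a closed recursion along a path at whose end only chains of line bundles survive.

## 2. Higgs bundles and chains

Fix D = x₁+⋯+x_k on ℙ¹ and put Ω = Ω¹(D) ≅ 𝒪(k−2).

A parabolic bundle has decreasing flags at the x_j, with increasing weights in [0,1). Its parabolic degree, pdeg, is its degree plus the sum of its weights. Subbundles and quotients carry the induced flags. A map is *parabolic* if it does not lower weights at D, and *strongly parabolic* if it strictly raises them. The sheaves of such maps are PHom and SHom. The Serre dual of PHom(F,E) is SHom(E,F)⊗Ω. We use the standard deformation theory of parabolic Higgs bundles [Y].

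A *U(p,q)-Higgs bundle* is a sum E = V⊕W of parabolic bundles of ranks p and q, with a parabolic map φ: E → E⊗Ω exchanging the summands. It is *semistable* if no φ-invariant subbundle V′⊕W′ has larger parabolic slope than E.

**Theorem 2.1** (Simpson [S1]; Biquard–García-Prada–Mundet i Riera [BGM]). A tuple of semisimple classes of U(p,q) is solvable if and only if there is a semistable U(p,q)-Higgs bundle of parabolic degree 0 whose graded fibre at each x_j, with the graded residue of φ, is the sum of:

- for each positive (respectively negative) angle α of C_j, a line of V (respectively W) of weight α with zero residue;
- for each hyperbolic pair ρ^{±1}e(θ), a line of V and a line of W, both of weight θ, on whose sum the residue has square −(log ρ/4π)².

The references use reductive representations and polystable bundles. Semisimplifying either object does not change these semisimple local data. The sign convention for angles is immaterial, since complex conjugation preserves solvability. The normalization of the nonzero residue will not matter either. For elliptic classes, the residue condition says that φ is strongly parabolic.

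A *chain* is a parabolic Higgs bundle E = ⊕E_a with φ(E_a) ⊂ E_{a−1}⊗Ω. A *subchain* is a graded invariant subbundle. A chain gives a U(p,q)-Higgs bundle, with V its even part and W its odd part. Semistability can be tested on subchains, because the maximal destabilizing Higgs subbundle is unique and hence graded.

The next lemma is a graded version of Simpson's destabilizing modifications [S2].

**Lemma 2.2.** Let V⊕W be a semistable U(p,q)-Higgs bundle of parabolic degree 0. There is a semistable chain whose even and odd parts have the ranks, degrees and weights of V and W. It is strongly parabolic if φ is.

*Proof.* Consider sequences of subbundles G^a, contained in V for even a and in W for odd a, with

$$G^{a+2}\subset G^a,\qquad \varphi(G^a)\subset G^{a-1}\otimes\Omega .$$

We require G^a to be all of V or W for a ≪ 0, and zero for a ≫ 0. One example is to take all of V or W for a ≤ 1, and zero for a ≥ 2. The quotients E_a = G^a/G^{a+2} form a chain with the required numerical data. It is strongly parabolic if φ is.

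Put

$$\mathcal E=\sum_a\operatorname{pdeg}(G^a\oplus G^{a+1}).$$

If E_{a−1} = 0, then G^a⊕G^{a+1} is invariant, so its term is at most 0. There are at most m other terms, and degrees of subbundles of V⊕W are bounded above. Thus ℰ is bounded above, uniformly in the sequence.

Suppose the chain has a subchain F with pdeg F > 0. Replace each G^{a+2} by the preimage of F_a in G^a. The new sequence satisfies the same conditions, and ℰ increases by 2 pdeg F. The possible values of pdeg F lie in finitely many cosets of ℤ, so these increases are bounded away from zero. The process therefore stops, at a semistable chain. ∎

## 3. Proof of Theorem A

### 3.1. Labelled chains

Until §3.4, all chains are strongly parabolic, with distinct weights taken from some w ∈ 𝒜. Such a chain has a type τ, where I_{ja} indexes the weights of E_a at x_j. The notions of chain and morphism depend only on the labels.

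We use parameters π = (w,λ,t), with w ∈ 𝒜, λ > 0 and t ≥ 0, and the slope

$$\mu_\pi(E)=\frac{\sum_a\lambda^a(\operatorname{pdeg}E_a+t\,a\,r_a)}{\sum_a\lambda^ar_a}.$$

Raising all levels by one adds t to the slope. The slope μ_s of §1.1 belongs to the parameter

$$\pi(s)=\big((w_1,\,w_2/s,\dots,w_k/s),\ s^{-2},\ s-1\big).$$

For chains E and F, let ℍ^i(E,F) be the hypercohomology of

$$\bigoplus_a\mathrm{PHom}(E_a,F_a)\longrightarrow\bigoplus_a\mathrm{SHom}(E_a,F_{a-1})\otimes\Omega,\qquad f\mapsto\varphi f-f\varphi .$$

Then ℍ⁰ classifies morphisms and ℍ¹ classifies extensions. For E = F, the space ℍ¹ consists of first-order deformations and ℍ² contains the obstructions.

Riemann–Roch shows that PHom(E_a,F_b) has Euler characteristic ⟨E_a,F_b⟩. By Serre duality, the complex therefore has Euler characteristic χ(E,F). Also, ℍ²(E,F) is dual to the space of parabolic maps F → E that commute with φ and raise the level by one.

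**Lemma 3.1.** Let E and F be π-stable chains of equal slope. Then ℍ⁰(E,E) = ℂ and ℍ²(E,E) = 0. Every nonzero morphism E → F is an isomorphism. If E and F have disjoint labels, then ℍ⁰(E,F) = ℍ²(E,F) = 0.

*Proof.* Let f: E → F be a nonzero parabolic map commuting with φ and raising the level by c ∈ {0,1}. Let I be the saturation of its image. A generically bijective parabolic map cannot decrease parabolic degree, and it preserves that degree only if it is an isomorphism. Hence

$$\mu_\pi(E)+ct\le\mu_\pi(E/\ker f)+ct\le\mu_\pi(I)\le\mu_\pi(F).$$

Equality holds throughout, so stability makes f an isomorphism. This is impossible if the labels are disjoint, or if E = F and c = 1. The assertions follow. ∎

**Lemma 3.2.** Let the nonzero levels of τ lie in an interval of length L. Split all the E_a of a π-semistable chain of type τ into line bundles, and list their degrees in increasing order. Consecutive degrees differ by at most k+tL.

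*Proof.* Suppose b′ < b″ are consecutive and b″−b′ > k+tL. The summands of degree at least b″ form a subchain F, since deg Ω = k−2. The weights contribute between 0 and k to any slope. So μ_π(F)−μ_π(E/F) ≥ b″−b′−k−tL > 0, a contradiction. ∎

Consequently, the chains of type τ that are semistable for some π in a fixed compact set form a bounded family. Their subchains have degrees bounded above at each level. This gives the following finiteness property.

**(F)** In this family, the subchains that have slope at least μ_π(τ) for some π in the compact set have only finitely many types.

Stability is open, by the usual Quot scheme argument. By Lemmas 3.1 and 3.2, the stack ℳ(τ,π) of stable chains is smooth, of finite type, and of pure dimension −χ(τ,τ). Let ν(τ,π) be its number of irreducible components. We will prove that N computes ν.

### 3.2. Crossing a wall

**Proposition 3.3.** Suppose τ is not a sum of three types of equal π-slope. For all π′ close to π,

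$$\nu(\tau,\pi')=\nu(\tau,\pi)+\sum\nu(\tau',\pi)\,\nu(\tau'',\pi).$$

The sum is over the splittings τ = τ′+τ″ such that

$$\mu_\pi(\tau')=\mu_\pi(\tau''),\qquad\mu_{\pi'}(\tau')<\mu_{\pi'}(\tau''),\qquad\chi(\tau',\tau'')=0\ne\chi(\tau'',\tau').$$

*Proof.* By (F), strict slope inequalities at π persist at π′. So π-stable chains are π′-stable, and π′-stable chains are π-semistable.

Let E be π′-stable but not π-stable. It is a nonsplit extension

$$0\to E'\to E\to E''\to0\tag{4}$$

of chains of equal π-slope, with μ_{π′}(E′) < μ_{π′}(E″). By the hypothesis on τ, both E′ and E″ are π-stable.

Conversely, take any nonsplit extension (4) of such chains. It is π-semistable. A proper subchain F of the same π-slope is π-stable, again by the hypothesis. The map F → E″ cannot be an isomorphism, so it is zero by Lemma 3.1. Hence F = E′. Thus E is π′-stable, and it determines the extension (4).

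So ℳ(τ,π′) is the disjoint union of ℳ(τ,π) and finitely many constructible loci of such extensions, one for each splitting.

By Lemma 3.1, the spaces ℍ¹(E″,E′) form a vector bundle of rank −χ(τ″,τ′) over ℳ(τ′,π)×ℳ(τ″,π). The complement of its zero section maps onto the corresponding locus, bijectively on isomorphism classes and on automorphism groups. The locus is empty if χ(τ″,τ′) = 0. Otherwise it has ν(τ′,π)ν(τ″,π) components, each of dimension

$$-\chi(\tau',\tau')-\chi(\tau'',\tau'')-\chi(\tau'',\tau')=-\chi(\tau,\tau)+\chi(\tau',\tau'').$$

Counting the components of dimension −χ(τ,τ) gives the formula. ∎

### 3.3. The end of the path

**Lemma 3.4.** There is a computable s₀ = s₀(τ,w) such that, for s ≥ s₀, every π(s)-semistable chain of type τ is stable and ν(τ,π(s)) = N_∞(τ).

*Proof.* We may assume that m ≥ 2 and that the lowest nonzero level is 0. As s → ∞,

$$\mu_s(\tau)\to\mu_\infty:=\Big(d_0+\sum_{i\in I_{1,0}}w_{1i}\Big)\Big/r_0 .$$

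Let g be the least distance in ℝ/ℤ between two of the w_{1i}, and let B = max|d_a|. Choose s₀ > 3B+k+3 such that |μ_s(τ)−μ_∞| < g/2 for all s ≥ s₀. Then μ_s(τ) < B+2 for these s. Let E be semistable at such an s.

A bundle on ℙ¹ with a flag at one point splits into line bundles compatibly with the flag. Apply this to E₀ and x₁. If r₀ ≥ 2, then for some summand the degree plus the weight at x₁ is at least μ_∞+g/2. That summand is a destabilizing subchain. Hence r₀ = 1.

Suppose a ≥ 1 and r_{a−1} ≤ 1. The kernel of E_a → E_{a−1}⊗Ω is a subchain of degree at least −2B−k. If it were nonzero, its slope would be at least s−1−2B−k > B+2. So it is zero. By induction, E is a connected chain of line bundles with nonzero maps.

Conversely, such a chain is stable. Its proper quotients lie in levels a ≥ 1 and have slope at least s−1−B > μ_s(τ).

Finally, the line bundle SHom(E_a,E_{a−1})⊗Ω has Euler characteristic −⟨τ_{a−1},τ_a⟩. It has a nonzero section exactly when this number is positive. When all the required sections exist, they form an irreducible family. ∎

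### 3.4. Conclusion

**Part 1.** Fix a generic w.

First, no type is a sum of three types of equal μ_s-slope. Otherwise, choose one weight from each of the first two summands. The two slope equations express these weights rationally in s and the other km−2 weights. This contradicts algebraic independence.

Likewise, no splitting has equal slopes at s = 1. So every difference μ_s(τ′)−μ_s(τ″) is a nonzero rational function of s. By (F), the function ν(τ,π(s)) is locally constant on [1,s₀] outside a finite set.

Apply Proposition 3.3 on both sides of a point u and subtract:

$$\nu(\tau,\pi(u^-))-\nu(\tau,\pi(u^+))=\sum_{\chi(\tau',\tau'')=0}\varepsilon_u(\tau',\tau'')\,\nu(\tau',\pi(u))\,\nu(\tau'',\pi(u)).\tag{5}$$

We have dropped the condition χ(τ″,τ′) ≠ 0. This is harmless: if both Euler forms vanish, the terms (τ′,τ″) and (τ″,τ′) cancel.

A nonzero term of (5) gives a strictly semistable chain E′⊕E″ of type τ. So u < s₀ by Lemma 3.4, and Lemma 3.2 bounds the degrees of τ′.

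We now show, by induction on the rank, that

$$N(\tau,s)=\nu(\tau,\pi(s))\tag{6}$$

whenever no splitting of τ has equal slopes at s. If ε_u(τ′,τ″) ≠ 0, then neither τ′ nor τ″ has a splitting with equal slopes at u, since there are no triple coincidences. The induction hypothesis therefore identifies the terms of (1) with those of (5). Summing (5) over u > s and using Lemma 3.4 gives (6).

This proves Part 1. It also shows that N(τ,1) > 0 exactly when there is a chain of type τ that is stable, in the ordinary sense, for the weights w.

**Part 2.** Let τ be a Hodge type with N(τ,1) > 0, and take a w-stable chain of this type. Since α lies in the closure of the chamber of w, the chain is semistable for the weights α. It has parabolic degree 0 for these weights.

The residue of φ raises labels and lowers levels. By our numbering of equal angles, it strictly raises the weights α. So the chain is strongly parabolic for α, and Theorem 2.1 gives a solution. Direct sums of solutions are solutions.

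Conversely, suppose the tuple is solvable. Theorem 2.1 and Lemma 2.2 give a semistable, strongly parabolic chain of parabolic degree 0. Its Jordan–Hölder factors partition the signed angles, so it is enough to treat a stable chain.

Refine the flags of each E_a to full flags, and number equal weights in nondecreasing order of level. This gives a labelled chain whose type τ is a Hodge type. Its strict stability inequalities at α persist in every chamber whose closure contains α. Hence N(τ,1) > 0.

The type is connected, by stability. After an even shift, its levels lie in [0,m]. The mean degree of the line summands lies in [−k,0], so Lemma 3.2 gives |d_a| ≤ km².

**Part 3.** By (6), the number N(τ,1) is constant on chambers. Part 2 holds for every choice of adjacent chambers. It therefore describes the solution set by finitely many closed chambers, intersected with the linear conditions defining Hodge types. The last assertion is Proposition 3.3 at a general point of a wall. ∎

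## 4. Proof of Theorem B

Multiply the classes by scalars of product 1 so that no argument is 0. By the second assumption, the parabolic degree of a nonzero proper subbundle is bounded away from zero. So, in parabolic degree 0, semistability equals stability, and it is unaffected by replacing weights θ,θ with θ±δ, θ∓δ.

Suppose the original tuple is solvable. Theorem 2.1 and Lemma 2.2 give a semistable chain with the same weights. Its graded residue vanishes on the one-dimensional weight spaces. On each two-dimensional weight space it lowers the level, so at most one of its two entries is nonzero.

Give weight θ−δ to the source of that entry and θ+δ to its target. If both entries vanish, choose either order. The chain is now strongly parabolic, so one of the elliptic tuples is solvable.

Conversely, take a semistable Higgs bundle E = V⊕W for one of the elliptic tuples, and restore the weights θ,θ. Then E is stable as an ordinary Higgs bundle, and its graded residue is nilpotent.

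Consider the stack of U(p,q)-Higgs bundles with these weights, equipped with bases of all graded lines of V and W. The entries of the graded residues define a map to (ℂ²)^h. The obstruction to smoothness of this map at E lies in ℍ² of

$$\mathrm{SHom}(V,V)\oplus\mathrm{SHom}(W,W)\to\big(\mathrm{SHom}(V,W)\oplus\mathrm{SHom}(W,V)\big)\otimes\Omega .$$

The dual space consists of the parabolic endomorphisms that commute with φ and exchange V and W. It is zero, because E has only scalar endomorphisms. So the map is smooth, and hence open, near E.

Compose it with the open map (ℂ²)^h → ℂ^h that multiplies the two entries of each pair. The point E goes to 0. Hence the image of the stable locus contains a neighbourhood of 0.

Let v ∈ ℂ^h be the vector of squared residues required by Theorem 2.1. For small z ≠ 0, some stable Higgs bundle has squared residues z²v. Dividing its Higgs field by z gives the required bundle. ∎

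## 5. Proof of Theorem C

### 5.1. General parabolic bundles

In this section we refine flags to full flags wherever weights coincide. The parabolic bundles with a given datum form a smooth irreducible stack. Its general member has general flags and is *balanced*, meaning that the degrees of its line summands differ by at most 1.

Fix μ and write H = H_μ. For a parabolic bundle U put

$$H(U)=\max_{0\subseteq F\subseteq U}(\operatorname{pdeg}F-\mu\operatorname{rk}F).$$

We use the solution of the compact problem in the following form [AW, B1]. The reduction to degree 0 by elementary transformations at x₁ is described in [B2].

**Theorem 5.1.** Every U with datum T satisfies H(U) ≥ H(T). Equality holds for general U.

Indeed, a nonzero Gromov–Witten number gives a subbundle of the general U. By specialization and saturation, every U has a subbundle of the same rank and at least the same parabolic degree. Conversely, the largest subbundle attaining H(U) is unique. For general U, the corresponding Gromov–Witten number is therefore 1.

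Thus T ≤ μ means that all subbundles of some, equivalently a general, bundle with datum T have parabolic slope at most μ. Likewise, μ ≤ T means that all its quotients have parabolic slope at least μ.

Suppose T′ is obtained from T by increasing the degree and the weights. Changing weights and making elementary transformations away from D shows that

$$H(T)\le H(T')\le H(T)+|T'|-|T|.\tag{7}$$

In particular, T′ ≤ μ implies T ≤ μ, and μ ≤ T implies μ ≤ T′.

**Lemma 5.2.** Let M be a parabolic line bundle and R a datum. Let T be the datum of an extension of a bundle with datum R by M. Suppose that

$$T\le\mu,\qquad \operatorname{pdeg}M+H(R)\le\mu .$$

Then a general bundle S with datum R admits a parabolic extension 0 → M → U → S → 0 with H(U) = 0.

*Proof.* The stack of such extensions, with S varying, is smooth. Its map to the stack of bundles S is smooth and surjective. Its tangent space is H¹(𝒫), where 𝒫 is the sheaf of endomorphisms of U preserving M and the flags. Restrict to the nonempty open part where H(S) = H(R).

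Suppose every U in this open part has a subbundle F of parabolic slope greater than μ. By the second hypothesis, F does not contain M. For some fixed rank, degree and labels of F, the space of pairs (U,F) dominates a smooth chart of our stack. By generic smoothness, at some pair F extends along every first-order deformation of the extension. This means that

$$H^1(\mathcal P)\to H^1(\mathrm{PHom}(F,U/F))$$

is zero, where PHom is taken with respect to the labels.

Since F∩M = 0, the sheaf map 𝒫 → PHom(F,U/F) is generically surjective. On a curve, it is then surjective on H¹. Therefore H¹(PHom(F,U/F)) = 0.

So F extends, with the same labels, along *every* deformation of U. A general bundle with datum T then has a subbundle of parabolic slope greater than μ. This contradicts T ≤ μ.

The open locus H(U) = 0 is therefore nonempty. Its image in the stack of bundles S is open, hence dense. ∎

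### 5.2. Reformulation

A solution in PU(n,1) lifts to matrices whose product is a scalar. Multiplying the lifts by scalars corresponds to tensoring the Higgs bundle with a parabolic line bundle.

By Theorem 2.1, the tuple is therefore solvable if and only if, for some d, there is a semistable Higgs bundle V⊕𝒪 of the following kind. The bundle V has rank n, degree d and weights α, with an extra weight 0 at each loxodromic point. The line bundle 𝒪 has weight 0. The Higgs field is a pair

$$\beta:\mathcal O(2-k)\to V,\qquad\gamma:V\to\mathcal O(\ell-2).$$

There is no further condition at elliptic points. At a loxodromic point, γ must kill the subspace of positive weight, and the section γβ ∈ H⁰(𝒪(k+ℓ−4)) must take a prescribed nonzero value.

The slope of V⊕𝒪 is μ = μ_d. A graded invariant subbundle is either contained in ker γ, or equal to F⊕𝒪 with F ⊃ im β. So semistability is the condition

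**(S)** Every subbundle of ker γ has parabolic slope at most μ, and every quotient bundle of V that kills β has parabolic slope at least μ.

When ℓ = 0, parabolic duality exchanges β with γ, K with Q, and P^+ with P^−. It replaces the angles α by 1−α, the degree d by −kn−d, and μ by −μ. For k = 3 it replaces a by −b. It also exchanges the two inequalities in (3); for n ≥ 3 this follows from a+b+|R_d| = (n+1)μ.

### 5.3. Necessity

Let (V,β,γ) satisfy (S).

If γ ≠ 0, then ker γ has degree at least d+2−ℓ. Its weights at an elliptic point are obtained by deleting one of the α_{ji}. At a loxodromic point they are exactly the α_{ji}. So (7) gives K_d ≤ μ.

Similarly, if β ≠ 0, let M̄ be the saturation of its image. The degree and weights of V/M̄ are at most those of Q_d, so μ ≤ Q_d. Hence (2) holds when both maps are nonzero, which is automatic if ℓ > 0.

Let ℓ = 0. Replacing a zero map by a nonzero one preserves (S), so we do this whenever possible. If γ is still zero, then Hom(V,𝒪(−2)) = 0, and all summands of V have degree at least −1.

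In this case (S) gives (n+1)μ = pdeg V ≤ nμ, so μ ≤ 0. Since the weights are positive, V has no summand of nonnegative degree. Thus V = 𝒪(−1)^n. Then β ≠ 0 and α ∈ P^+. Dually, if β is still zero, then α ∈ P^−.

It remains to prove (3) when (k,ℓ) = (3,0) and both maps are nonzero. Here γβ ∈ H⁰(𝒪(−1)) = 0, so M̄ ⊂ ker γ. Write deg M̄ = −1+c and deg(V/ker γ) = −2−c′, with c,c′ ≥ 0. We get a ≤ pdeg M̄ ≤ μ, and dually μ ≤ b. This settles n = 2.

For n ≥ 3, let i_j and i′_j be the labels of M̄ and V/ker γ at x_j. Let R̄ be the datum of ker γ/M̄. It has degree d+3−c+c′ and omits the labels i_j and i′_j. By (S),

$$\operatorname{pdeg}\bar M+H(\bar R)\le\mu .$$

Let R⁰ be the datum of degree d+3−c that omits the labels min(i_j,i′_j) and n. Both R̄ and R_d are obtained from R⁰ by increasing the degree and weights, and

$$|R_d|-|R^0|=c+\sum_j(\alpha_{j,\min(i_j,i'_j)}-\alpha_{j1})\le\operatorname{pdeg}\bar M-a .$$

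Two applications of (7) give a+H(R_d) ≤ pdeg M̄+H(R̄) ≤ μ. The dual inequality is a+H(R_d) ≤ 2μ. This proves (3).

### 5.4. Sufficiency

**The polytopes P^±.** Let α ∈ P^+ and d = −n. Let M = 𝒪(2−k), with the smallest weights. Then

$$\operatorname{pdeg}M+H(Q_d)\le|V_d|-(n-1)\mu\le\mu .$$

Lemma 5.2 gives an extension V of a general bundle with datum Q_d by M, with H(V) = 0. Take β to be the inclusion and γ = 0. Then (S) holds. The case of P^− is dual.

**The polytope P_d when k+ℓ ≥ 4.** Choose a nonzero f ∈ H⁰(𝒪(k+ℓ−4)) with the prescribed values at the ℓ loxodromic points. This is possible because k ≥ 3. Let Z be the cokernel of f: 𝒪(2−k) → 𝒪(ℓ−2).

There is an exact sequence 0 → K → Q → Z → 0 in which K and Q are balanced bundles of rank n−1, of degrees d+2−ℓ and d+k−2. To see this, start with a surjection onto Z from a balanced Q, and deform its kernel to a balanced bundle. The extension class deforms with it, since dim Ext¹(Z,K) is constant. The middle term stays locally free and balanced under small deformations.

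Put

$$V=Q\times_Z\mathcal O(\ell-2),\qquad\beta=(0,f),\qquad\gamma=\text{the second projection}.$$

Then ker γ = K, coker β = Q and γβ = f.

At an elliptic point, choose a general flag in the fibre of V. It induces general flags on K and on Q, omitting the largest and the smallest weight respectively.

At a loxodromic point x, the map K_x → Q_x is an isomorphism. Give V_x/K_x weight 0, and choose a general flag in K_x with weights α_{ji}.

Now K and Q are general bundles with data K_d and Q_d. So (2) gives (S).

**The polytope P_d when (k,ℓ) = (3,0).** First let n ≥ 3. Let M = 𝒪(−1) with the smallest weights, and M′ = 𝒪(−2) with the largest. Their parabolic degrees are a and b. Take a general bundle S with datum R_d. By (2), (3), Lemma 5.2 and its dual, there are parabolic extensions

$$0\to M\to K\to S\to0,\qquad0\to S\to Q\to M'\to0,$$

where all subbundles of K have parabolic slope at most μ and all quotients of Q have parabolic slope at least μ.

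The map H¹(PHom(M′,K)) → H¹(PHom(M′,S)) is surjective, because the sheaf map is generically surjective. Lift the class of Q. This gives M ⊂ K ⊂ V with V/M = Q and V/K = M′. The maps β: M → V and γ: V → M′ satisfy (S).

For n = 2, take V = M⊕M′. Here M has degree max(−1,d+2) and the smaller weights, and M′ has degree min(−2,d+1) and the larger weights. Choose nonzero maps β: 𝒪(−1) → M and γ: M′ → 𝒪(−2). Then (2) and (3) are exactly (S).

### 5.5. Counting the polytopes

On P_d we have

$$(n+1)\mu+2-k\le|K_d|\le(n-1)\mu\le|Q_d|\le(n+1)\mu+k-2 .$$

Hence |μ| ≤ (k−2)/2.

Now let (k,ℓ) = (3,0). Since K_d ≤ μ ≤ 1/2, a general bundle with datum K_d has no summand of positive degree. Thus d ≤ −2, and dually d ≥ 2−3n.

For n = 2, put x = Σ_jα_{j1} and y = Σ_jα_{j2}. After removing redundant inequalities, the definitions become

$$P_{-2}=\{2x-y\le-2\},\quad P_{-3}=\{2x-y\le0,\ 2y-x\ge3\},\quad P_{-4}=\{2y-x\ge5\},$$

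$$P^+=\{x+y\le2,\ \ 2y-x\ge1,\ \ 2x-y+3(\alpha_{j2}-\alpha_{j1})\le1\ \text{ for } j=1,2,3\},$$

and P^− is dual to P^+. After multiplying angles by 2π, these are the five polytopes of [MZ].

Three classes with angles (1/20, 9/10) lie in P_{−2}. Three classes with angles (1/5, 9/10) lie in P_{−3}. In both cases 0 < μ < 1.

For larger n, add to the corresponding V a further n−2 line bundles with zero Higgs field. Give each a degree c ∈ {0,−1,−2} and weight (μ−c)/3 at every point. Each has parabolic degree μ, so the slope and semistability are preserved. By §5.3, P_d is nonempty for 1−2n ≤ d ≤ −2. Duality covers the rest of the range.

Finally, the point with all angles 1/3 lies in P^+. There μ_{−n} = 0, and the data V_{−n} and Q_{−n} are realized by sums of line bundles of parabolic degree 0. Dually, P^− is nonempty. This gives (3n−3)+2 = 3n−1 nonempty polytopes. ∎
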